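# Exact sparse inpainting of gapped LISA data at the optimal signal-to-noise cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Inpainting aims to let pipelines designed for complete data run on LISA measurements that contain gaps. The sparse inpainting of Blelly, Bobin and Moutarde was validated numerically for this purpose. We show that its classical version has a singular noise law, and that its modified version detects Galactic binaries as if the duty cycle were $r^2$ instead of $r$. We introduce a non-parametric algorithm that removes both defects. Its output noise is exactly stationary and Gaussian, for every gap pattern, noise spectrum and signal. For sparse signals and incoherent gaps, the whole output is close in Kullback–Leibler divergence to an ungapped observation with the noise spectrum divided by $\kappa$. Here $\kappa$ can approach $r$, and no method can exceed this value. For $n$ sources of comparable strength, a squared signal-to-noise ratio of order $\log n$ per source is sufficient and necessary, whatever the number of frequencies searched. All results are analytical.

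## 1 Introduction

### 1.1 General Context

LISA will record many thousands of Galactic binaries (GBs), each concentrated in a narrow frequency band. Interruptions of the measurement spread these signals over other frequencies and correlate the Fourier coefficients of the noise.

One family of remedies builds the gaps into the inference. Bayesian data augmentation redraws the missing samples as the source parameters are explored [2–4]. The exact likelihood of the surviving samples has been derived and made affordable [5, 6], and gating with inpainting is a related route [7, 8]. These methods need not lose information, but each downstream analysis must be adapted to the mask.

A second family repairs the data once, before any source is identified. It includes Kalman smoothing [9], autoencoders [10], and the classical and modified sparse inpainting (C.I. and M.I.) of Blelly, Bobin and Moutarde [1]. Reference [1] sets two goals: restoring the signal power and restoring the noise statistics. These methods are assessed by simulation. We know of no result stating when a single repaired data set can stand in for an ungapped one, or at what cost.

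**Contributions.** We answer both questions for sparse signals.

- We give an algorithm whose output noise has exactly the ungapped law, up to a known scale (Theorem 1).
- We bound the divergence between its entire output and a true ungapped observation (Theorem 2). The bound transfers to any downstream pipeline.
- We prove lower bounds for all algorithms, including nonlinear and randomised ones (Theorem 3). They match the efficiency of our algorithm and the order of its amplitude requirement.
- For a LISA-type gap model with coloured noise, the asymptotic detection threshold falls from $\gamma/r$ for M.I. to the optimal $\gamma/\sqrt r$, where $\gamma$ is the ungapped threshold (Corollary 2).

Several ingredients are borrowed. When the signal lies in a *known* subspace, Hansen and Torgersen [11] determined when one Gaussian linear experiment can simulate another. Our problem is that the support is unknown and that their condition fails on the full space. Splitting Gaussian data into independent copies comes from selective inference [12–14]. Our search is a variant of stagewise orthogonal matching pursuit [15], analysed with cumulative coherence [16]. The loss of power caused by imputing under a null hypothesis is discussed in [17].

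Section 2 formulates the goal and examines C.I. and M.I. Section 3 describes the algorithm, Section 4 states its guarantees and Section 5 concludes. Proofs are in the appendices.

### 1.2 Notations

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $X^+$ for the pseudo-inverse. The Gaussian law with mean $\mu$ and covariance $V$ is $\mathcal G(\mu,V)$. Unless stated otherwise, $C$ is an absolute constant that may change between occurrences.

### 1.3 Measurements modeling

The channels $A$ and $E$ have $N$ samples each, and $d=2N$. As in [1], the noise is Gaussian with a known covariance $\Sigma$, which is positive definite and diagonal in the Fourier basis. Its diagonal is the power spectral density (PSD). The mask $M$ is a diagonal 0–1 matrix retaining a fraction $r\in(0,1)$ of the samples. The measurement is
$$\mathcal V=M\Sigma^{1/2}(s+\xi),\qquad \xi\sim\mathcal G(0,I),$$
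where $s$ is the whitened signal. Its norm is the signal-to-noise ratio (SNR) without gaps.

Let $P$ be the orthogonal projector onto $\mathrm{Ran}(\Sigma^{1/2}M)$, which has dimension $rd$. Observing $\mathcal V$ is equivalent to observing
$$y=\Sigma^{1/2}(M\Sigma M)^+\mathcal V=P(s+\xi). \tag{1}$$
This is the whitened form of the minimum-norm inpainting $f_{LF}(\mathcal V)$ of [1].

### 1.4 Modeling of gaps, noise and signal

We divide the band of interest into $J$ disjoint *blocks* of $B$ consecutive positive frequencies. Block $j$ spans $D=4B$ real dimensions and has projector $\Pi_j$. We write $v_j=\Pi_jv$, and $\Pi_S=\sum_{j\in S}\Pi_j$ for a set $S$ of blocks.

Let $G_j=\Pi_jP\Pi_j$, acting on $\mathrm{Ran}\,\Pi_j$. We fix $\lambda\in(0,1]$ and retain only blocks with $G_j\succeq\lambda I$. The effect of the gaps on $S$ is measured by
$$\lambda_S=\min_{v\in\mathrm{Ran}\,\Pi_S,\ \|v\|=1}\|Pv\|^2,\qquad \nu_S=\max_j\sum_{i\in S\setminus\{j\}}\|G_j^{-1}\Pi_jP\Pi_i\| .$$
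The first is the smallest fraction of squared SNR that survives on $S$. The second is the cumulative leakage from $S$ into one block. Both can be computed from the mask and the PSD.

## 2 Sparse Data Inpainting

### 2.1 What a completed data set should satisfy

A *completion* is any measurable, possibly randomised, map from $y$ to a vector $z\in\mathbb R^d$. It is *calibrated* if $z\sim\mathcal G(0,I)$ when $s=0$. Its *discrepancy at efficiency* $\kappa\in(0,1]$ is
$$\mathcal D_\kappa(s)=D_{KL}\big(\text{law of }z\ \big\|\ \mathcal G(\sqrt\kappa\,s,I)\big).$$
If it vanishes, the stream $\Sigma^{1/2}z/\sqrt\kappa$ is an ungapped observation of the true signal with PSD $\Sigma/\kappa$. In general, by Pinsker's inequality, any outcome of any pipeline has a probability within $\sqrt{\mathcal D_\kappa/2}$ of its value for such an observation. This covers detections, reconstruction errors and the coverage of credible regions.

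Reference [1] estimates a divergence between marginal noise laws. The quantity $\mathcal D_\kappa$ also accounts for all correlations and for the signal.

### 2.2 Behavior of classical and modified inpainting

We consider C.I. and M.I. as written in [1], with soft thresholding of the blocks at level $\gamma$. The rejection rate is $\rho=\mathbb P(\chi_D^2>\gamma^2)$.

**Proposition 1.**

1. A calibrated completion with $Pz=y$, that is, one that only fills the gaps, has $z\sim\mathcal G(Ps,I)$ for every $s$.
2. The first iterate of M.I. has this law. If none of its blocks exceeds $\gamma$ in norm, M.I. stops and returns a zero signal.
3. C.I. has infinite discrepancy for every $s$ and $\kappa$.

When $G_j\approx rI$, a source in block $j$ therefore reaches the thresholding step of M.I. with its SNR multiplied by $r$. The data themselves have only lost a factor $\sqrt r$.

Filling only the gaps is also incompatible with $\kappa<1$. If the output stream keeps the observed samples, then $Pz=\sqrt\kappa\,y$ has the wrong variance in $rd$ directions, and $\mathcal D_\kappa\ge\frac{rd}2(\kappa-1-\ln\kappa)$. Our algorithm must therefore modify the observed samples as well.

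## 3 Algorithms & Implementation

### 3.1 Resolution Algorithm

Besides $\lambda$, the parameters are a pilot fraction $\varepsilon\in(0,1)$, an SNR level $a>0$, a number of stages $L\ge1$ and a margin of $q\ge0$ blocks. The efficiency is
$$\kappa=(1-\varepsilon)\lambda .$$
For a set $T$ of blocks, $T^+$ denotes the set of blocks within $q$ indices of $T$.

**Splitting the data.** Put $\varepsilon_0=1-\varepsilon$, $\varepsilon_m=3\varepsilon4^{-m}$ for $1\le m\le L$, and $\varepsilon_{L+1}=\varepsilon4^{-L}$. These numbers sum to one. Draw independent $\zeta_m\sim\mathcal G(0,I/\varepsilon_m)$ and set
$$y^{(m)}=y+P\Big(\zeta_m-\sum_l\varepsilon_l\zeta_l\Big). \tag{2}$$
Then $y^{(m)}=P(s+\xi^{(m)})$, where the $\xi^{(m)}$ are independent with laws $\mathcal G(0,I/\varepsilon_m)$. We call $y^{(1)},\dots,y^{(L)}$ the pilots.

**Fitting the signal.** For a set $A$ of blocks, define
$$X_A=\Pi_AP\Pi_A,\qquad W_A=g(X_A)\Pi_AP,\qquad g(x)=\frac1{\max(x,\lambda)} .$$
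If $\lambda_A\ge\lambda$, then $W_Ay$ is the least-squares fit on $A$. Otherwise the floor $\lambda$ damps the poorly observed directions.

**Rebuilding the data.** Let $Q_A=P-P\Pi_AX_A^+\Pi_AP$. This is the orthogonal projector onto $\mathrm{Ran}\,P\cap\mathrm{Ker}\,\Pi_A$. Put
$$H_A=\sqrt\lambda\,W_A+Q_A .$$
The first term carries the fit. The second keeps the observed directions orthogonal to the selected blocks.

> **Algorithm: Exact Inpainting (E.I.)**
>
> 1. Compute $y$ from (1) and the copies $y^{(m)}$ from (2). Set $T=\emptyset$.
> 2. For $m=L,\dots,1$:
>    - compute $u_j=G_j^{-1}\Pi_jP(I-W_T)\,y^{(m)}$ for all $j\notin T$;
>    - add to $T$ every $j$ with $\|u_j\|\ge2^{m-2}a$.
> 3. Set $A=T^+$, draw an independent $\zeta\sim\mathcal G(0,I)$, and return
> $$z=\sqrt{1-\varepsilon}\;H_A\,y^{(0)}+(I-H_AH_A^{\mathsf T})^{1/2}\zeta .$$

Loud sources are found first, on very noisy pilots. Their leakage is removed before fainter sources are sought.

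### 3.2 Implementation

Applying $P$ is the constrained noise update already used in [1]. The square root in step 3 equals
$$(\Pi_A-\lambda W_AW_A^{\mathsf T})^{1/2}+(I-\Pi_A-Q_A).$$
Apart from applications of $P$, each stage thus needs one eigendecomposition on the selected blocks. The algorithm runs in polynomial time and requires neither templates nor the number of sources.

## 4 Theoretical Results

### 4.1 Recovered noise distribution

**Theorem 1.** For every mask, PSD and signal, the output of E.I. is
$$z=\sqrt{1-\varepsilon}\,H_As+\xi',\qquad \xi'\sim\mathcal G(0,I)\ \text{ independent of }A .$$
In particular E.I. is calibrated, and
$$\mathcal D_\kappa(s)\le\tfrac12\,\mathbb E\|(H_A-\sqrt\lambda I)s\|^2. \tag{3}$$

Without a signal, thresholding $z$ gives independent false positives with probability exactly $\rho$ per block. Selection errors can distort the signal term, but they never change the law of $\xi'$.

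The proof allows $\Pi_A$ to be any orthogonal projector chosen from the pilots, for example onto a span of GB templates. If $X_A\succeq\lambda\Pi_A$ for every such choice, (3) gives $\mathcal D_\kappa\le2\,\mathbb E\|(I-\Pi_A)s\|^2$.

### 4.2 Quality of the recovered signal

Write $s=s^\circ+s'$, where $s^\circ$ is supported on a set $S$ of blocks. The remainder $s'$ is arbitrary and contains the Fourier tails and the unresolved sources. We assume:

- **(H1)** Every block of $S$ is within $q$ indices of a block with $\|s_j^\circ\|\ge a$. Moreover $\max_j\|s_j^\circ\|<2^La$ and $\|s^\circ\|\le R$, with $R\ge1$.
- **(H2)** $\lambda_{S^+}\ge\lambda$ and $\nu_S<1/4$.

**Theorem 2.** Assume (H1) and (H2). Let $\Omega=(2q+1)D|S^+|$ and suppose that
$$x=\Big(\tfrac14-\nu_S\Big)a\sqrt{3\lambda\varepsilon}-\sqrt D-1-\sqrt\varepsilon\,\|s'\|>0 .$$
Then E.I. satisfies
$$\mathcal D_\kappa(s)\le4\|s'\|^2+49\,L\,\Omega\,R^4\lambda^{-4}\,e^{-x^2/2}. \tag{4}$$

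Neither $N$ nor $J$ appears in (4). The search may select a very large number of empty blocks, and the proof only requires that they overlap little with the true signal. No exact support recovery is needed.

### 4.3 Limits of any completion

**Theorem 3.** The following hold for every completion.

**(a) Efficiency.** If $\kappa>\lambda_S$, there is a unit vector $u\in\mathrm{Ran}\,\Pi_S$ such that, for every $s$,
$$\max\{\mathcal D_\kappa(s),\mathcal D_\kappa(s+u)\}\ge(\sqrt\kappa-\sqrt{\lambda_S})^2/20 .$$

**(b) Weak signals.** If the completion is calibrated, the Jacobian $\Gamma$ of $s\mapsto\mathbb E_sz$ at $s=0$ satisfies $\mathrm{tr}\,\Gamma/d\le r$.

**(c) Required SNR.** Let $a\ge1$ and $\varphi\in(0,1]$, and let $\mathcal C_1,\dots,\mathcal C_n$ be orthonormal families. Suppose each $\mathrm{span}\,\mathcal C_i$ has a subspace of dimension at least $\varphi|\mathcal C_i|$ on which $\|Pv\|\le\sqrt\kappa\|v\|/4$. Then some signal $s=\sum_ix_ie_i$, with $e_i\in\mathcal C_i$ and $x_i\in\{0\}\cup[a,2a]$, has
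$$\mathcal D_\kappa(s)\ge\min\big\{\tfrac13,\ n(\varphi\kappa)^5e^{-Ca^2}\big\}.$$

Part (a) is a quantitative form of the necessity in [11]. Part (b) shows that the factor $r$ in Proposition 1 is unavoidable, on average, for infinitesimal sources. Any improvement must therefore be nonlinear. Part (c) quantifies how strong the sources must be. Its hypothesis holds for every mask and PSD, with $\varphi=1-r$, if each $\mathcal C_i$ is a full basis.

### 4.4 Application to LISA-type gaps

We use a cyclic version of the block model of [1]. The record is cut into $K$ equal periods. In each period, independently, a run of $(1-r)N/K$ samples is removed. It starts at a uniformly random position and wraps around within the period.

The noise colour enters through a memory length $w\ge1$. Let $\delta_t$ be a unit impulse in either channel. We require, for both signs, that the part of $\Sigma^{\pm1/2}\delta_t$ at cyclic distance at least $w$ from $t$ has norm at most $N^{-3/2}/\|\Sigma^{\mp1/2}\|$. For exponentially decaying filters, $w$ grows logarithmically with $N$ and with the dynamic range of the PSD.

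**Proposition 2.** The following holds with probability at least $1-4/N$ over the mask. Let $S\ne\emptyset$ have at most $h$ blocks meeting any window of $K$ consecutive frequencies. Then, for every block $j$,
$$\sum_{i\in S\cup\{j\}}\|\Pi_jP\Pi_i-r\delta_{ij}\Pi_j\|\le\beta:=CB\Big(\frac{h(\ln N)^{3/2}}{\sqrt K}+\frac{|S|Kw}N\Big).$$
Hence, if $\beta<r$, we have $G_j\succeq(r-\beta)I$, $|\lambda_S-r|\le\beta$ and $\nu_S\le\beta/(r-\beta)$.

Moreover, let $N\to\infty$ with $Kw/N\to0$. On any band of at least $K\ln^3N$ frequencies, a fraction $1-r-o(1)$ of the eigenvalues of the compression of $P$ are $o(1)$.

In the two corollaries, $N\to\infty$ with $r$ and $B$ fixed. The mask belongs to the event of Proposition 2, and $\beta\to0$ for the sets $S^+$ considered.

**Corollary 1.**

1. Assume (H1), $\|s'\|\to0$ and $a^2/\ln(2L\Omega R)\to\infty$. Then E.I. can be tuned so that $\kappa\to r$ and $\mathcal D_\kappa\to0$, uniformly over such signals. No completion has vanishing discrepancy on this class at a fixed $\kappa>r$.
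2. Fix $\kappa<r$. Take $n\to\infty$ bands, each a union of blocks with at least $K\ln^3N$ frequencies, separated by at least $K$ frequencies. Each band holds at most one source, confined to one block, with SNR in $[a,2a]$. There are $c_1,c_2>0$, depending only on $r,\kappa,B$, such that:
   - if $a^2\ge c_2\ln n$, the worst-case discrepancy of E.I. tends to zero;
   - if $1\le a^2\le c_1\ln n$, that of every completion is eventually at least $1/3$.

### 4.5 Impact on detection capacity

**Corollary 2.** Let $\gamma\to\infty$ with $\gamma^2\ge3\ln J$. Consider one source, confined to one block, with SNR $c\gamma$ for a fixed $c>0$.

1. If $c>1/\sqrt r$, thresholding the output of a suitably tuned E.I. at $\gamma$ detects the source with probability tending to one.
2. If $c<1/r$, M.I. returns a zero signal with probability tending to one.
3. If $c<1/\sqrt r$, every test on the gapped data with false-alarm probability $\rho$ has power tending to zero.

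Throughout the range $1/\sqrt r<c<1/r$, E.I. finds sources that M.I. misses. At the 75% duty cycle considered in [1], the asymptotic threshold drops from $1.33\,\gamma$ to the optimal $1.15\,\gamma$.

## 5 Conclusion

The two goals of sparse inpainting can be met together. E.I. restores the noise law exactly. For sparse, sufficiently strong sources, it produces data that no pipeline can distinguish asymptotically from an ungapped observation, and the only cost is the duty cycle.

The results have limitations. The PSD is assumed known. The signal guarantee needs (H1) and (H2), and it pays for all signal energy outside the sparse model. The constants are conservative: for $D=4$, $\lambda=0.7$ and $\varepsilon=0.1$, the condition $x>0$ already requires $a>26$. The optimality statements are asymptotic, and we have not evaluated the algorithm numerically at mission parameters. Finally, a pipeline that can use the exact gapped likelihood [5, 6] avoids the pilot loss altogether. E.I. is intended for pipelines that assume complete data.

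## Appendix A. Existing algorithms and exactness of the noise

**Proof of Proposition 1.** (1) At $s=0$, calibration forces $(I-P)z$ to have law $\mathcal G(0,I-P)$, independently of $Pz=y$. This fixes the conditional law of $z$ given $y$ almost everywhere. The laws of $y$ for different $s$ are mutually absolutely continuous, so the same conditional law applies to every $s$. Hence $z\sim\mathcal G(Ps,I)$.

(2) Let $\hat s$ be the current whitened estimate and $\zeta$ the whitened auxiliary noise sample of M.I. Its noise update is $P(y-\hat s+\zeta)-\zeta$, so its completed data are $y+(I-P)(\hat s-\zeta)$. The algorithm starts at $\hat s=0$, which gives the law $\mathcal G(Ps,I)$. If thresholding returns zero, $\hat s=0$ is a fixed point.

(3) C.I. is the case $\zeta=0$. With positive probability all blocks of $y$ are below the threshold. The output is then $y$, which lies in the Lebesgue-null set $\mathrm{Ran}\,P$. ∎

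**Proof of Theorem 1.** In (2), $\xi^{(m)}=\xi+\zeta_m-\sum_l\varepsilon_l\zeta_l$. Therefore
$$\mathrm{Cov}(\xi^{(m)},\xi^{(l)})=(1+\delta_{ml}/\varepsilon_m-1-1+1)I=\delta_{ml}I/\varepsilon_m,$$
and these jointly Gaussian vectors are independent.

Since $\lambda xg(x)^2\le1$, we have $\lambda W_AW_A^{\mathsf T}=\lambda X_Ag(X_A)^2\preceq\Pi_A$. Also $\Pi_AQ_A=0$ and $W_AQ_A=0$. Thus
$$H_AH_A^{\mathsf T}=\lambda W_AW_A^{\mathsf T}+Q_A\preceq\Pi_A+Q_A\preceq I,$$
and step 3 is well defined. Because $H_AP=H_A$, the output has the stated form with
$$\xi'=H_A\sqrt{1-\varepsilon}\,\xi^{(0)}+(I-H_AH_A^{\mathsf T})^{1/2}\zeta .$$
The set $A$ depends only on the pilots. Given $A$, the vector $\xi'$ is therefore centred Gaussian with covariance $I$.

The law of $z$ is a mixture of the laws $\mathcal G(\sqrt{1-\varepsilon}H_As,I)$. Convexity of the divergence gives (3). ∎

## Appendix B. Proof of Theorem 2

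### B.1 Stability of the fit

**Lemma.** For any block sets $A,U$ and any $v\in\mathrm{Ran}\,\Pi_U$,
$$\|W_Av-W_{A\cap U}v\|\le3\lambda^{-2}\,\|\Pi_{A\setminus U}P\Pi_U\|_F\,\|v\| .$$

*Proof.* Let $A'=A\cap U$, $F=A\setminus U$ and $\eta=\|\Pi_FP\Pi_U\|_F$. The block-diagonal matrix $\tilde X=X_{A'}+X_F$ satisfies $\|X_A-\tilde X\|_F\le\sqrt2\,\eta$.

Take unit eigenvectors $u$ of $X_A$ and $\tilde u$ of $\tilde X$, with eigenvalues $\alpha$ and $\tilde\alpha$. Then
$$u^{\mathsf T}\big(g(X_A)-g(\tilde X)\big)\tilde u=\big(g(\alpha)-g(\tilde\alpha)\big)u^{\mathsf T}\tilde u,\qquad u^{\mathsf T}(X_A-\tilde X)\tilde u=(\alpha-\tilde\alpha)u^{\mathsf T}\tilde u .$$
As $g$ is $\lambda^{-2}$-Lipschitz, summing squares over both eigenbases gives $\|g(X_A)-g(\tilde X)\|_F\le\sqrt2\,\eta/\lambda^2$.

Finally, $g(\tilde X)\Pi_APv=W_{A'}v+g(X_F)\Pi_FPv$, and the last term has norm at most $\eta\|v\|/\lambda$. The two errors sum to at most $3\eta\|v\|/\lambda^2$. ∎

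### B.2 One stage of the search

We weight each block by its overlap with the signal:
$$\omega_j=\sum_{|i-j|\le q}\|\Pi_iP\Pi_{S^+}\|_F^2,\qquad \eta(T)^2=\sum_{j\in T\setminus S}\omega_j .$$
The essential point is that
$$\sum_j\omega_j\le(2q+1)\|P\Pi_{S^+}\|_F^2\le\Omega,$$
however many blocks there are.

Call stage $m$ *regular* if, at its start,

- (i) $\|s_j^\circ\|<2^ma$ for all $j\in S\setminus T$;
- (ii) $\eta(T)\le\eta_0:=\lambda^2/(3R)$.

Stage $L$ is regular by (H1). We regard the final state as stage $0$.

Fix a regular stage $m\ge1$ and condition on the earlier pilots, which determine $T$. Put $b=2^ma$, $\sigma_m=(\lambda\varepsilon_m)^{-1/2}$ and $T'=T\cap S$.

The matrix $PW_T$ is symmetric with range in $\mathrm{Ran}\,P$. Its nonzero eigenvalues are those of $X_Tg(X_T)$, so $0\preceq P-PW_T\preceq P$. Also $\|G_j^{-1}\Pi_jP\|^2=\|G_j^{-1}\|\le1/\lambda$. For $j\notin T$ we can thus write
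$$u_j=C_j\big(s^\circ+s'+\xi^{(m)}\big),\qquad C_j=G_j^{-1}\Pi_jP(I-W_T),\qquad\|C_j\|\le\lambda^{-1/2}.$$
We bound four contributions to $u_j-s_j^\circ$.

*Leakage.* Let $e=s^\circ-W_{T'}s^\circ$. It is supported on $S$ and agrees with $s^\circ$ outside $T'$. Since $\lambda_{T'}\ge\lambda$, the normal equations $\Pi_iPe=0$ hold for $i\in T'$. They imply $\|e_i\|\le\nu_S\max_l\|e_l\|$ for $i\in T'$. As $\nu_S<1$, the maximum is attained outside $T'$ or is zero, so it is below $b$ by (i). Hence
$$\|G_j^{-1}\Pi_jPe-s_j^\circ\|\le\nu_Sb .$$

*Earlier false selections.* The Lemma with $U=S$, together with (ii), gives
$$\|C_js^\circ-G_j^{-1}\Pi_jPe\|\le3\eta_0R\lambda^{-5/2}=\lambda^{-1/2}\le\sigma_m .$$

*Remainder.* We have $\|C_js'\|\le\lambda^{-1/2}\|s'\|\le\sigma_m\sqrt\varepsilon\,\|s'\|$.

*Noise.* The matrix $C_j$ has rank at most $D$. So $\|C_j\xi^{(m)}\|\le\sigma_m\chi_j$, where $\chi_j^2$ is conditionally chi-squared with at most $D$ degrees of freedom.

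Say that block $j$ *fails* at this stage if $\chi_j\ge\sqrt D+x$. By Gaussian concentration, this has conditional probability at most $p=e^{-x^2/2}$. Since $b/\sigma_m=a\sqrt{3\lambda\varepsilon}$, the definition of $x$ shows that a block which does not fail satisfies
$$\|u_j-s_j^\circ\|<b/4 .$$
The threshold is $b/4$. Consequently:

- a block outside $S$ is added only if it fails;
- if no block of $S$ fails, every block with $\|s_j^\circ\|\ge b/2$ belongs to $T$ afterwards, so (i) holds at stage $m-1$.

### B.3 Accumulating the errors

Consider only the stages $m\ge1$ that precede the first irregular stage. Let $Y$ be the sum of $\omega_j$ over the blocks $j\notin S$ added during them. By B.2, $\mathbb EY\le Lp\,\Omega$.

Let $\mathcal E$ be the event that no block of $S$ fails in these stages and that $Y\le\eta_0^2$. A union bound and Markov's inequality give
$$\mathbb P(\mathcal E^c)\le Lp|S|+Lp\,\Omega/\eta_0^2\le10\,Lp\,\Omega R^2\lambda^{-4}.$$

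On $\mathcal E$, induction shows that all stages down to $0$ are regular and that the final set has $\eta(T)^2=Y$. Every block with $\|s_j^\circ\|\ge a$ then lies in $T$, so $S\subset A$ by (H1). It follows that $Q_As^\circ=0$. By (H2), also $W_{A\cap S^+}s^\circ=s^\circ$.

Furthermore $A\setminus S^+\subset(T\setminus S)^+$, so $\|\Pi_{A\setminus S^+}P\Pi_{S^+}\|_F^2\le Y$. The Lemma with $U=S^+$ yields
$$\|(H_A-\sqrt\lambda I)s^\circ\|^2\le9R^2\lambda^{-3}Y\quad\text{on }\mathcal E .$$
Outside $\mathcal E$ we use $\|H_A-\sqrt\lambda I\|\le2$. Altogether,
$$\mathbb E\|(H_A-\sqrt\lambda I)s^\circ\|^2\le9R^2\lambda^{-3}Lp\,\Omega+4R^2\,\mathbb P(\mathcal E^c)\le49\,Lp\,\Omega R^4\lambda^{-4}.$$
By (3), $\mathcal D_\kappa(s)$ is at most this expectation plus $4\|s'\|^2$. ∎

## Appendix C. Proof of Theorem 3

**(a)** Let $u$ attain $\lambda_S$, and let $\Phi$ be the normal distribution function. The laws of $y$ under $s$ and $s+u$ are at total variation distance $2\Phi(\sqrt{\lambda_S}/2)-1$. The two outputs are no further apart. The two target laws are at distance $2\Phi(\sqrt\kappa/2)-1$. One output is thus at distance at least
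$$\Phi(\sqrt\kappa/2)-\Phi(\sqrt{\lambda_S}/2)\ge0.17\,(\sqrt\kappa-\sqrt{\lambda_S})$$
from its target. Pinsker's inequality concludes.

**(b)** A change of measure gives $\mathbb E_sz=\mathbb E_0[z\exp(\langle Ps,\xi\rangle-\|Ps\|^2/2)]$, so $\Gamma=\mathbb E_0[z\xi^{\mathsf T}]P$. Both $z$ and $\xi$ have covariance $I$, so $\|\Gamma\|\le1$. Since $\Gamma$ has rank at most $rd$, its trace is at most $rd$.

**(c)** Suppose that $\mathcal D_\kappa\le1/3$ for all the signals described, since otherwise there is nothing to prove. The idea is to extrapolate the mean output from amplitudes in $[a,2a]$ to amplitude zero, where a rank obstruction applies.

*Step 1: moments.* Let $u$ be a unit vector and $V=\langle u,z-\sqrt\kappa s\rangle$. Data processing and the maximum-entropy property of the Gaussian give
$$2\mathcal D_\kappa(s)\ge(\mathbb EV)^2,\qquad2\mathcal D_\kappa(s)\ge\mathbb EV^2-1-\ln\mathbb EV^2 .$$
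Hence $\mathbb EV^2\le4$, and the bias $f(s)=\mathbb E_sz-\sqrt\kappa s$ obeys $\|f(s)\|^2\le2\mathcal D_\kappa(s)$.

*Step 2: a random population.* Set
$$k=\Big\lceil3000a^2+\tfrac12\log_2\tfrac{16}{\varphi\kappa}\Big\rceil,\qquad t_j=a(1+j/k)\quad(0\le j\le k).$$
Let $s=\sum_i\theta_i$ with independent $\theta_i$. With probability $1/2$, $\theta_i=0$. Otherwise $\theta_i=te$, with $t$ uniform on the nodes $t_j$ and $e$ independently uniform on $\mathcal C_i$.

The centred conditional expectations of $f$ given the different $\theta_i$ are orthogonal. Writing $\mathrm{Var}$ for the trace of the covariance,
$$2\,\mathbb E\mathcal D_\kappa(s)\ge\mathbb E\|f\|^2\ge\sum_i\mathrm{Var}\big(\mathbb E[f\mid\theta_i]\big). \tag{5}$$

*Step 3: expansion in one amplitude.* Fix $i$. Let $\mathbb E_0$ denote expectation with $\theta_i=0$ and the other sources random, and put $Z=z-\sqrt\kappa\sum_{l\ne i}\theta_l$. Setting $\theta_i=te$ multiplies the density of the data by
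$$\exp\big(t\langle Pe,\xi\rangle-t^2\|Pe\|^2/2\big)=\sum_{l\ge0}t^l\psi_l .$$
This Hermite expansion has $\psi_0=1$, $\psi_1=\langle Pe,\xi\rangle$ and $\mathbb E_0\psi_l^2\le1/l!$. By Step 1 and Cauchy–Schwarz, $\|\mathbb E_0[Z\psi_l]\|\le2/\sqrt{l!}$. Therefore
$$F_e(t):=\frac{\mathbb E[f\mid\theta_i=te]-\mathbb E[f\mid\theta_i=0]}t=(\Gamma_i-\sqrt\kappa I)e+\sum_{l\ge1}c_lt^l,\qquad\|c_l\|\le\frac2{\sqrt{l!}} .$$
Here $\Gamma_i=\mathbb E_0[Z\xi^{\mathsf T}]P$ does not depend on $e$, and $\|\Gamma_iv\|\le2\|Pv\|$.

On the subspace in the hypothesis, $\|(\Gamma_i-\sqrt\kappa I)v\|\ge\sqrt\kappa\|v\|/2$. Taking the Frobenius norm on $\mathrm{span}\,\mathcal C_i$ gives
$$\mathbb E_e\|F_e(0)\|^2\ge\varphi\kappa/4. \tag{6}$$

*Step 4: extrapolation.* For $0\le t\le2a$, the terms of degree above $k$ in $F_e$ have total norm at most
$$2\sum_{l>k}\big(2a\sqrt{\mathrm e/l}\big)^l\le2\sum_{l>k}16^{-l}\le16^{-k}.$$
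The Lagrange polynomials $\ell_j$ of the nodes satisfy
$$|\ell_j(0)|=\frac{\prod_{l\ne j}(k+l)}{j!\,(k-j)!}\le\binom{2k}k\binom kj,$$
so $\sum_j|\ell_j(0)|\le8^k$. Interpolating the truncated series gives
$$\|F_e(0)\|\le8^k\max_j\|F_e(t_j)\|+2^{-k}.$$
Take the root mean square over $e$. Using (6), $2^{-k}\le\sqrt{\varphi\kappa}/4$ and $k+1\le2^k$, we obtain
$$\mathbb E_{e,t}\|F_e(t)\|^2\ge\frac{\varphi\kappa}{16\cdot128^k}.$$

Because $\theta_i=0$ with probability $1/2$ and $t\ge1$, each variance in (5) is at least a quarter of this quantity. Thus
$$\mathbb E\mathcal D_\kappa(s)\ge n\varphi\kappa\,128^{-k-1}\ge n(\varphi\kappa)^5e^{-Ca^2}.$$
Some signal in the support of the population attains this bound. ∎

## Appendix D. Proof of Proposition 2

**The mask.** In each channel, the entries of $M$ in the complex Fourier basis are
$$c(l)=N^{-1}\sum_tM_{tt}\,e^{-2\pi\mathrm ilt/N},$$
where $l$ is the frequency difference modulo $N$. We have $c(0)=r$.

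For $0<|l|\le N/2$, $c(l)$ has mean zero, because every sample is equally likely to be missing. It is, up to sign, a sum of $K$ independent contributions, one per gap. A gap consists of at most two intervals, so its contribution has modulus at most $\min(1/K,1/|l|)$.

Apply Hoeffding's inequality to the real and imaginary parts and take a union bound. With probability at least $1-4/N$,
$$|c(l)|\le\sqrt{8\ln N/K}\,\min(1,K/|l|)\qquad(0<|l|\le N/2). \tag{7}$$

Let $\Delta_{ij}$ be the distance in frequency bins between blocks $i$ and $j$. The Schur test gives
$$\|\Pi_jM\Pi_i-r\delta_{ij}\Pi_j\|\le2B\sqrt{8\ln N/K}\,\min(1,K/\Delta_{ij}).$$
Grouping blocks into windows of $K$ bins gives $\sum_{i\in S\cup\{j\}}\min(1,K/\Delta_{ij})\le Ch\ln N$. This yields the first term of $\beta$.

**The noise colour.** Let $E$ project onto the times at distance less than $w$ from a sample of the opposite status, observed or missing. There are at most $8Kw$ such times. Let $t$ be any other time.

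If $t$ is observed, then $\Sigma^{1/2}M\Sigma^{-1/2}\delta_t\in\mathrm{Ran}\,P$. By the definition of $w$,
$$\|(I-P)\delta_t\|\le\|\Sigma^{1/2}(I-M)\Sigma^{-1/2}\delta_t\|\le N^{-3/2}.$$
If $t$ is missing, then $\Sigma^{-1/2}(I-M)\Sigma^{1/2}\delta_t\in\mathrm{Ker}\,P$, and likewise $\|P\delta_t\|\le N^{-3/2}$. Hence $\|(P-M)(I-E)\|_F\le\sqrt2/N$. By symmetry,
$$P-M=E(P-M)E+\Xi,\qquad\|\Xi\|_F\le3/N. \tag{8}$$

A projector $\Pi$ onto $n_b$ positive frequencies has diagonal entries $2n_b/N$ in the time domain. So $\|E\Pi\|_F^2\le32n_bKw/N$. Since $\|P-M\|\le1$, (8) gives $\|\Pi_j(P-M)\Pi_i\|\le CBKw/N$. Summing over $i$ yields the second term of $\beta$.

The bounds on $G_j$ and $\nu_S$ follow directly. The bound on $\lambda_S$ follows from the block Schur test.

**Wide bands.** We use Landau's trace argument [18]. Let $\Pi$ project onto a band of $n_b\ge K\ln^3N$ frequencies, and let $G=\Pi P\Pi$ on its range. By (8), $\|(P-M)\Pi\|_F^2=o(n_b)$. By (7),
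$$\|(I-\Pi)M\Pi\|_F^2\le C\sum_l|l|\,|c(l)|^2\le CK\ln^2N=o(n_b).$$
Therefore $\mathrm{tr}(G-G^2)=\|(I-\Pi)P\Pi\|_F^2=o(n_b)$, while $\mathrm{tr}\,G=4n_b(r+o(1))$. All but $o(n_b)$ of the $4n_b$ eigenvalues are thus within $o(1)$ of $0$ or $1$. The trace fixes the two proportions. ∎

## Appendix E. Proofs of the corollaries

**Corollary 1.** (1) Take $\lambda=r-\beta$ and $\varepsilon=\sqrt{\ln(2L\Omega R)}/a$, which tends to zero. Proposition 2 gives (H2). Moreover $x^2/\ln(2L\Omega R)\to\infty$, so the right side of (4) tends to zero. The converse is Theorem 3(a), applied to a source of SNR $a+1$ in a single block $j$, for which $\lambda_{\{j\}}\le r+\beta$.

(2) Fix $\lambda\in(\kappa,r)$ and take $\varepsilon=1-\kappa/\lambda$, $L=2$, $q=0$ and $R^2=4na^2$. For large $a$, (4) is $O(n^3a^4e^{-c'a^2})$ with $c'>0$ depending only on $r,\kappa,B$. This proves sufficiency.

For necessity, let $\mathcal C_i$ be the real Fourier basis of band $i$. By Proposition 2, Theorem 3(c) eventually applies with $\varphi=(1-r)/2$. Its bound equals $1/3$ for large $n$ if $c_1$ is small enough. ∎

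**Corollary 2.** (1) Take $a=\gamma$, $2^L>c$, $q=0$, $\lambda=r-\beta$ and $\varepsilon=1/\gamma$. Then $x^2$ is of order $\gamma$, and (4) tends to zero. Under the target law, the source block has a mean of norm $(c\sqrt r+o(1))\gamma$. It therefore exceeds $\gamma$ with probability tending to one.

(2) The first iterate of M.I. has law $\mathcal G(Ps,I)$. Its mean has norm at most $(r+\beta)c\gamma$ in the source block, which thus stays below $\gamma$ with probability tending to one. In every other block the mean has norm at most $\beta c\gamma$. The probability that one of these exceeds $\gamma$ is at most
$$J\exp\!\big(-[(1-\beta c)\gamma-\sqrt D]^2/2\big)\to0 .$$
Proposition 1 concludes.

(3) By the Neyman–Pearson lemma, the power is at most $\Phi(\|Ps\|-\Phi^{-1}(1-\rho))$. Here $\|Ps\|=(c\sqrt r+o(1))\gamma$ and $\Phi^{-1}(1-\rho)=(1+o(1))\gamma$, so the power tends to zero. ∎
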